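\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{A short proof of Bernstein type estimates\\ for Ornstein non-inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_N$ be the best constant in the inequality
\[
\|D^\beta f\|_{L_1(\TT^d)}\leq K_N\sum_{j=1}^m\|D^{\alpha_j}f\|_{L_1(\TT^d)}
\]
for trigonometric polynomials of degree at most $N$. Kazaniecki and Wojciechowski proved that $K_N\geq C(\ln N)^\phi$ under a geometric condition on the multi-indices. We give a short elementary proof, which also doubles the exponent. The same argument improves their second criterion from $(\ln N)^{1/2}$ to $\ln N/\ln\ln N$ when the orders $|\alpha_j|$ have equal parity. An example shows that without this assumption the second criterion is false.
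\end{abstract}

\section*{Introduction}

D. Ornstein \cite{O} discovered that a homogeneous differential operator is dominated in $L_1$ by other homogeneous operators of the same order only when it is a linear combination of them. For partial derivatives of equal order, this means that the estimate
\begin{equation}\label{ineq}
\|D^\beta f\|_1\leq K\sum_{j=1}^m\|D^{\alpha_j}f\|_1
\end{equation}
fails unless $\beta$ is one of the $\alpha_j$. Here the norms are taken on $\TT^d=(\RR/2\pi\ZZ)^d$, with Haar measure of mass one. Other proofs and extensions can be found in \cite{CFM,KK,KSW,FG,Cas}.

Let $K_N\in(0,\infty]$ be the best constant in \eqref{ineq} for trigonometric polynomials of degree at most $N$. K. Kazaniecki and M. Wojciechowski \cite{KW} bounded $K_N$ from below by a power of $\ln N$. The purpose of this note is to prove their main theorem, with twice their exponent, from nothing more than the inequalities of Bernstein and Cauchy--Schwarz. In the model case the method gives the following.

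\begin{Cor}\label{model}
There is $c>0$ such that for each $N\geq3$ some trigonometric polynomial $f$ on $\TT^2$ of degree at most $N$ satisfies
\[
\|\partial_x^2f\|_1+\|\partial_y^2f\|_1\leq1,\qquad
\|\partial_x\partial_yf\|_1\geq c\,\frac{\ln N}{\ln\ln N}.
\]
\end{Cor}

For this case \cite{KW} contains the lower bound $c(\ln N)^{1/2}$, the upper bound $C\ln N$, and the conjecture that the right exponent is one. Corollary \ref{model} confirms it up to the double logarithm.

As in \cite{KW14,KW}, our test function is a primitive of a Riesz product with $n$ factors. In \cite{KW} the error terms are estimated one Fourier coefficient at a time, which leads to degree $e^{Cn^2}$. The main term is treated in two cases, according to parity, by means of Meyer's transference theorem \cite{M}, Lata{\l}a's inequality \cite{L} and a lemma of Wojciechowski \cite{W}. The recent paper \cite{TW} on quantum tori starts from the same polynomials. We make three changes. Bernstein's inequality handles a whole block of error terms at once, so geometric growth of the frequencies suffices. Averaging over the phases and directions of the frequencies reduces the main term, for both parities, to a maximal function that takes a few lines to estimate. Finally, the geometric condition enters only at the end, through one dilation.

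The ingredients have a history. Random Riesz products are studied in \cite{KS}. Bonami, Lata{\l}a, Nayar and Tkocz \cite{BLNT} use random phases to pass to independent variables, and Bernstein's inequality to separate scales. Our estimate of the main term is a variant of the random lemma of \cite{W}, and a remark in \cite{KW} points out that such a lemma could replace Lata{\l}a's inequality. Taking square roots of the factors is Kakutani's device \cite{Kak}, and it also underlies \cite{L}.

\section*{Results}

Write $\NN=\{1,2,\dots\}$. Throughout, $\alpha_1,\dots,\alpha_m,\beta\in(\NN\cup\{0\})^d$, and we assume that
\begin{equation}\label{hom}
\langle\alpha_1,\Lambda\rangle=\dots=\langle\alpha_m,\Lambda\rangle=\langle\beta,\Lambda\rangle
\quad\text{for some }\Lambda=(\lambda_1,\dots,\lambda_d)\in\NN^d.
\end{equation}
The degree of a polynomial is the largest modulus of a coordinate of one of its frequencies. The letters $c,C$ denote positive constants that depend only on the data in the hypotheses.

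\begin{Thm}\label{main}
Suppose that $\Gamma=(\gamma_1,\dots,\gamma_d)\in\NN^d$ satisfies
\begin{equation}\label{order}
\langle\alpha_1,\Gamma\rangle>\langle\beta,\Gamma\rangle>\langle\alpha_2,\Gamma\rangle\geq\dots\geq\langle\alpha_m,\Gamma\rangle .
\end{equation}
Then for all $N\geq2$
\[
K_N\geq c(\ln N)^{2\phi},\qquad\text{where}\quad
\phi=\frac12\left(1-\frac{\langle\alpha_1-\beta,\Gamma\rangle}{\langle\alpha_1-\alpha_2,\Gamma\rangle}\right).
\]
\end{Thm}

\begin{Rem}
The first and main theorem of \cite{KW} gives $K_N>C(\ln N)^\phi$ under the same hypotheses. Since $\phi>0$, it follows from Theorem \ref{main}.
\end{Rem}

\begin{Thm}\label{second}
Suppose that $\varepsilon\in\{0,1\}^d$ satisfies
\begin{equation}\label{eps}
\langle\alpha_1,\varepsilon\rangle\equiv\dots\equiv\langle\alpha_m,\varepsilon\rangle\not\equiv\langle\beta,\varepsilon\rangle\pmod2,
\end{equation}
and that $|\alpha_1|,\dots,|\alpha_m|$ have the same parity. Then $K_N\geq c\ln N/\ln\ln N$ for all $N\geq3$.
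\end{Thm}

\begin{Rem}
The parity assumption is automatic if $\Lambda=(1,\dots,1)$ or $\varepsilon=(1,\dots,1)$. It is also automatic if $d=2$: then \eqref{eps} forces each $\alpha_j-\alpha_1$ to be an even multiple of a primitive integer vector orthogonal to $\Lambda$.

The second theorem of \cite{KW} (we follow the arXiv version) asserts $K_N>C(\ln N)^{1/2}$ from \eqref{hom} and \eqref{eps} alone. For mixed parities its proof identifies $\sum_{k\leq n}\sin t_k\prod_{l<k}(1+\cos t_l)$ with $\prod_{k\leq n}(1+\sin t_k)-1$, and these differ for $n\geq2$. The next result shows that the assertion itself fails in that generality. It is not used in the proofs of Theorems \ref{main} and \ref{second}.
\end{Rem}

\begin{Thm}\label{example}
Let $d=3$, $\Lambda=(1,1,2)$, $\beta=(19,21,16)$, and let $\alpha_1,\dots,\alpha_m$ be all the multi-indices $\alpha$ with $\langle\alpha,\Lambda\rangle=72$ and even first coordinate. Then \eqref{hom} holds, \eqref{eps} holds with $\varepsilon=(1,0,0)$, and $K_N\leq C(\ln N)^{1/4}$ for all $N\geq2$.
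\end{Thm}

\section*{Proof of Theorem \ref{main}}

For $\nu\in\ZZ^d$ put $a^\nu=\prod_sa(s)^{\nu(s)}$. On polynomials whose frequencies have no zero coordinate, the formula $D^\nu e^{i\langle\xi,x\rangle}=(i\xi)^\nu e^{i\langle\xi,x\rangle}$ defines $D^\nu$ for every $\nu\in\ZZ^d$. These operators commute with taking real parts.

We use Bernstein's inequality \cite[Chapter X, \S3]{Z}: if a trigonometric polynomial $u$ has degree at most $R$ in $x_s$, then $\|\partial_su\|_1\leq R\|u\|_1$.

\begin{Lem}\label{freeze}
Let $a\in(\ZZ\setminus\{0\})^d$, $\nu\in\ZZ^d$ and $0<\delta\leq\frac12$. If $u$ has degree at most $\delta|a(s)|$ in $x_s$ for every $s$, then
\[
\big\|D^\nu\big(e^{i\langle a,x\rangle}u\big)-(ia)^\nu e^{i\langle a,x\rangle}u\big\|_1\leq C_\nu\,\delta\,|a^\nu|\,\|u\|_1 .
\]
\end{Lem}

\begin{proof}
Give the space of all such $u$ the $L_1$ norm. On it the operator $T_s=(ia(s))^{-1}\partial_s$ has norm at most $\delta$, by Bernstein's inequality. The Neumann series gives $\|(I+T_s)^{\pm1}-I\|\leq2\delta$. Checking on exponentials, we see that
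\[
D^\nu\big(e^{i\langle a,x\rangle}u\big)=(ia)^\nu e^{i\langle a,x\rangle}\prod_{s=1}^d(I+T_s)^{\nu(s)}u .
\]
With $\ell=\sum_s|\nu(s)|$, the product differs from $I$ in norm by at most $(1+2\delta)^\ell-1\leq2^{\ell+1}\delta$.
\end{proof}

For $t\in\TT^n$ and $1\leq k\leq n+1$ let $\psi_k(t)=\prod_{1\leq l<k}(1+\cos t_l)$.

\begin{Lem}\label{max}
Let $\vartheta\in\RR$ and $h_k(t)=\psi_k(t)\cos(t_k+\vartheta)$. Then $\int_{\TT^n}\max_{k\leq n}|h_k|\geq n/50$.
\end{Lem}

\begin{proof}
Integrating one variable at a time, we get
\[
\int|h_k|=\frac2\pi,\qquad \int\sqrt{\psi_k\psi_l}=\rho^{|k-l|},\qquad
\text{where }\rho=\int_\TT\sqrt{1+\cos t}=\frac{2\sqrt2}{\pi}<1 .
\]
Put $h=\max_k|h_k|$. Since $|h_k|\leq\sqrt h\sqrt{\psi_k}$, the Cauchy--Schwarz inequality yields
\[
\Big(\frac{2n}\pi\Big)^2\leq\Big(\int\sqrt h\sum_{k=1}^n\sqrt{\psi_k}\Big)^2
\leq\Big(\int h\Big)\sum_{k,l=1}^n\rho^{|k-l|}\leq n\,\frac{1+\rho}{1-\rho}\int h .
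\]
The claim follows, because $(2/\pi)^2>2/5$ and $(1+\rho)/(1-\rho)<20$.
\end{proof}

\subsection*{Step I: the test polynomial.}
Fix $b\in(\ZZ\setminus\{0\})^d$ with $\kappa:=b^{\beta-\alpha_1}\neq1$. For instance, let $b$ equal $2$ in one coordinate where $\beta$ and $\alpha_1$ differ, and $1$ in the others. Put $B=\max_s|b(s)|$ and $\lambda=\max_s\lambda_s$. Take integers $n\geq1$ and $M\geq4B$. For $\sigma\in\{0,1\}^n$ and $\omega\in\TT^n$, to be chosen in Step II, define
\[
a_k(s)=M^{k\lambda_s}b(s)^{\sigma_k},\qquad
t_k(x)=\langle a_k,x\rangle+\omega_k,\qquad
\Psi_k(x)=\psi_k(t(x)).
\]
The degree of $\Psi_k$ in $x_s$ is at most
\[
\sum_{l<k}|a_l(s)|\leq2BM^{(k-1)\lambda_s}\leq\delta|a_k(s)|,\qquad\text{where }\delta=\frac{2B}M\leq\frac12 .
\]
So the frequencies of $\Psi_{k+1}-\Psi_k=\operatorname{Re}(e^{it_k}\Psi_k)$ have no zero coordinate. In particular every $\Psi_k$ has mean $1$, and $\|\Psi_k\|_1=1$ because $\Psi_k\geq0$. Set
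\[
f=D^{-\alpha_1}(\Psi_{n+1}-1)=\operatorname{Re}\sum_{k=1}^nD^{-\alpha_1}(e^{it_k}\Psi_k).
\]
Then $\|D^{\alpha_1}f\|_1\leq2$ and $\deg f\leq2BM^{\lambda n}\leq M^{2\lambda n}$.

Let $\mu\in\{\alpha_1,\dots,\alpha_m,\beta\}$ and $\vartheta_\mu=\frac\pi2(|\mu|-|\alpha_1|)$. By \eqref{hom} the powers of $M$ cancel in $a_k^{\mu-\alpha_1}$, so $(ia_k)^{\mu-\alpha_1}=e^{i\vartheta_\mu}(b^{\mu-\alpha_1})^{\sigma_k}$. Lemma \ref{freeze}, applied to each of the $n$ terms of $D^\mu f$, gives
\begin{equation}\label{approx}
\|D^\mu f-G_\mu\|_1\leq\frac{Cn}M,\qquad\text{where}\quad
G_\mu=\sum_{k=1}^n(b^{\mu-\alpha_1})^{\sigma_k}\,\Psi_k\cos(t_k+\vartheta_\mu).
\end{equation}
Here $C$ does not depend on $n,M,\sigma,\omega$. By the triangle inequality, $\|D^\mu f\|_1\leq Cn$.

\subsection*{Step II: averaging.}
Let $h_k$ be as in Lemma \ref{max}, with $\vartheta=\vartheta_\beta$, and let $\mathbb E_\sigma$ denote the average over $\sigma\in\{0,1\}^n$. For fixed $x$ and $\sigma$, the map $\omega\mapsto t(x)$ is a translation of $\TT^n$. Hence
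\[
\mathbb E_\sigma\int_{\TT^n}\|G_\beta\|_1\,d\omega
=\int_{\TT^n}\mathbb E_\sigma\Big|\sum_{k=1}^n\kappa^{\sigma_k}h_k(t)\Big|\,dt .
\]
Fix $t$ and $k$. Switching $\sigma_k$ changes the last sum by $\pm(\kappa-1)h_k(t)$, so the integrand is at least $\frac12|\kappa-1|\,|h_k(t)|$. This holds for every $k$, so by Lemma \ref{max} the integral is at least $|\kappa-1|n/100$. Choose $\sigma$ and $\omega$ with $\|G_\beta\|_1\geq|\kappa-1|n/100$.

If $M$ is at least a suitable integer $M_0$, independent of $n$, the error in \eqref{approx} is at most half of this bound. Thus for all $n\geq1$ and $M\geq M_0$ we have a polynomial $f$ with
\begin{equation}\label{four}
\deg f\leq M^{2\lambda n},\quad
\|D^{\alpha_1}f\|_1\leq2,\quad
\max_j\|D^{\alpha_j}f\|_1\leq Cn,\quad
\|D^\beta f\|_1\geq cn .
\end{equation}

\subsection*{Step III: dilation.}
Put $p=\langle\alpha_1-\alpha_2,\Gamma\rangle$ and $q=\langle\beta-\alpha_2,\Gamma\rangle$. These are positive integers, and $q/p=2\phi$. For $r\in\NN$ take $f$ as in \eqref{four}, with $n=r^p$ and $M=M_0$, and let
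\[
g(x)=r^{-\langle\alpha_2,\Gamma\rangle}f(r^{\gamma_1}x_1,\dots,r^{\gamma_d}x_d).
\]
The substitution preserves Haar measure, so $\|D^\mu g\|_1=r^{\langle\mu-\alpha_2,\Gamma\rangle}\|D^\mu f\|_1$. By \eqref{order} and \eqref{four},
\[
\|D^{\alpha_1}g\|_1\leq2r^p=2n,\qquad
\|D^{\alpha_j}g\|_1\leq Cn\quad(j\geq2),\qquad
\|D^\beta g\|_1\geq cnr^q .
\]
Moreover $\deg g\leq r^{\max_s\gamma_s}M_0^{2\lambda n}\leq\exp(C_1r^p)$ for some constant $C_1$. Therefore $K_N\geq cr^q$ whenever $\ln N\geq C_1r^p$. For large $N$, the choice $r=\lfloor(C_1^{-1}\ln N)^{1/p}\rfloor$ gives $K_N\geq c(\ln N)^{2\phi}$. The finitely many remaining $N$ are covered by the bound $K_N\geq1/m$, which comes from testing on $e^{i(x_1+\dots+x_d)}$.\qed

\section*{Proof of Theorem \ref{second}}

Steps I and II did not use $\Gamma$. We apply them with $b(s)=(-1)^{\varepsilon_s}$ and $M=n\geq M_0$. By \eqref{eps}, $\kappa=-1$ and $b^{\alpha_j-\alpha_1}=1$. By the parity assumption, $\vartheta_{\alpha_j}\in\pi\ZZ$. Hence $G_{\alpha_j}=\pm(\Psi_{n+1}-1)$, and \eqref{approx} gives $\|D^{\alpha_j}f\|_1\leq2+C$ for all $j$.

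Together with \eqref{four}, this shows that $K_N\geq cn$ whenever $N\geq n^{2\lambda n}$. For large $N$ take $n=\lfloor\ln N/(2\lambda\ln\ln N)\rfloor$, and for the remaining $N$ use $K_N\geq1/m$ again.\qed

\medskip
Corollary \ref{model} is the case $\Lambda=(1,1)$, $\varepsilon=(1,0)$.

\begin{Rem}
Theorem \ref{main} tolerates errors of size $n/M$ with $M$ fixed, while Theorem \ref{second} needs them to stay bounded. This is the only source of the factor $\ln\ln N$. We do not know whether it can be removed.
\end{Rem}

\section*{Proof of Theorem \ref{example}}

Only the upper bound needs proof. The idea of using multipliers orthogonal to the current direction of a vector function comes from Uchiyama \cite{U}. The square function estimate below imitates a standard argument for martingales.

We work on $\RR^3$, with real Schwartz functions $F,g$ whose Fourier transforms have compact support not containing $0$. Let $A=\operatorname{diag}(2,2,4)$. For a kernel $u$ and $k\in\ZZ$ write $u_k(x)=16^ku(A^kx)$. Fix a Schwartz function $\chi$ such that $\widehat\chi$ has compact support in $[-1,1]^3\setminus\{0\}$ and $\sum_k\widehat\chi(A^{-k}\xi)=1$ for $\xi\neq0$. Put
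\[
\|F\|_H=\Big\|\Big(\sum_k|\chi_k*F|^2\Big)^{1/2}\Big\|_1 .
\]
An atom is a function of mean zero, supported in a translate of some box $A^j[-1,1]^3$, and bounded by the reciprocal of the volume of that box. We quote one fact about anisotropic Hardy spaces, which combines the Littlewood--Paley characterization \cite{B07} with the atomic decomposition \cite{B03}: one can write $F=\sum_ic_ia_i$ in $L_1$, with atoms $a_i$ and $\sum_i|c_i|\leq C\|F\|_H$.

Define kernels $P$ and $Q$ by
\[
\widehat P(\xi)=e^{-|\xi_1|-|\xi_2|-|\xi_3|},\qquad \widehat Q(\xi)=\widehat P(\xi)/\widehat P(A^{-1}\xi).
\]
Both are products of one-dimensional Poisson kernels. So they are probability densities, $Q(x)\geq c(1+|x|)^{-6}$, and $P_k=Q_k*P_{k+1}$. We have
\begin{equation}\label{hardy}
\|F\|_1\leq\big\|\sup\nolimits_k|P_k*F|\big\|_1\leq C\|F\|_H .
\end{equation}
The first inequality holds because $P_k*F\to F$. For the second it suffices, by translation and dilation, to bound the middle term for an atom $a$ on $[-1,1]^3$. On $[-2,2]^3$ use $|P_k*a|\leq\|a\|_\infty$. Outside this cube the integral of $|P_k*a|$ is at most $C2^{-|k|}$. For $k\leq0$ this follows from $\int a=0$ and $\nabla P\in L_1$, and for $k>0$ from the decay of $P$.

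Let $\cA_L$ be the set of multi-indices $\alpha$ with $\langle\alpha,\Lambda\rangle=L$ and even first coordinate.

\begin{Lem}\label{gain}
Let $4$ divide $L$. If $\langle\mu,\Lambda\rangle=L$ and all coordinates of $\mu$ are at least $8$, then
\[
\|D^\mu g\|_H^2\leq C\Big(\sum_{\alpha\in\cA_L}\|D^\alpha g\|_1\Big)\Big(\sum_{\alpha\in\cA_L}\|D^\alpha g\|_H\Big).
\]
\end{Lem}

\begin{proof}
Let $V=(D^\alpha g)_{\alpha\in\cA_L}$, a function with values in a real Euclidean space, and let $V^k=P_k*V$. We first show that for every unit vector $\ee$ of that space
\begin{equation}\label{perp}
|\chi_k*D^\mu g|\leq C\,Q_k*\big|V^{k+1}-\langle V^{k+1},\ee\rangle\ee\big| ,
\end{equation}
with $C$ independent of $\ee$ and $k$.

Let $\ee_{\alpha_0}$ be a coordinate of $\ee$ of largest modulus. For those $\alpha\in\cA_L$ with $|\alpha|\not\equiv|\alpha_0|\pmod2$, put
\[
p_\alpha(\xi)=(i\xi)^\alpha-\frac{\ee_\alpha}{\ee_{\alpha_0}}(i\xi)^{\alpha_0},\qquad |p|^2=\sum_\alpha|p_\alpha|^2 .
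\]
One term of $p_\alpha$ is real and the other is imaginary, so $|p_\alpha(\xi)|\geq|\xi^\alpha|$. The elements of $\cA_L$ of even order include $(L,0,0)$, $(0,L,0)$ and $(0,0,\frac L2)$. Those of odd order include $(L-2,0,1)$, $(0,L-2,1)$, $(2,0,\frac L2-1)$ and $(0,2,\frac L2-1)$. On the support of $\widehat\chi$ some $|\xi_s|$ is at least $c$ and all are at most $1$. So for either parity of $|\alpha_0|$ we have $|p|\geq cz$ there, where $z=|\xi_1\xi_2\xi_3|$. Define kernels $w^\alpha$ by
\[
\widehat{w^\alpha}(\xi)=\frac{\widehat\chi(\xi)}{\widehat P(A^{-1}\xi)}\cdot(i\xi)^\mu\cdot\frac{\overline{p_\alpha(\xi)}}{|p(\xi)|^2}\qquad(z\neq0).
\]
On the support of $\widehat\chi$, the derivatives of order $r\leq6$ of the three factors are $O(1)$, $O(z^{8-r})$ and $O(z^{-1-r})$ respectively. So those of $\widehat{w^\alpha}$ are $O(z^{7-r})$. Extended by zero to $\{z=0\}$, it is therefore a compactly supported $C^6$ function, with bounds independent of $\ee$. Hence $|w^\alpha(x)|\leq C(1+|x|)^{-6}\leq CQ(x)$.

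Both $p_\alpha(\xi)$ and $\xi^\mu$ are multiplied by $2^L$ when $\xi$ is replaced by $A\xi$. Comparing Fourier transforms, we obtain
\[
\chi_k*D^\mu g=\sum_\alpha w^\alpha_k*\Big(V^{k+1}_\alpha-\frac{\ee_\alpha}{\ee_{\alpha_0}}V^{k+1}_{\alpha_0}\Big).
\]
Each bracket is obtained by applying to $V^{k+1}$ a linear functional of norm at most $\sqrt2$ that vanishes on $\ee$. This proves \eqref{perp}.

Now put $\eta_k=Q_k*|V^{k+1}|-|V^k|\geq0$ and $\eta=\sum_k\eta_k$. The integrals $\int\eta_k=\|V^{k+1}\|_1-\|V^k\|_1$ telescope, so $\int\eta\leq\|V\|_1$. Given $x$ and $k$, choose $\ee$ with $V^k(x)=|V^k(x)|\ee$. Note that
\[
|v-\langle v,\ee\rangle\ee|^2=(|v|-\langle v,\ee\rangle)(|v|+\langle v,\ee\rangle).
\]
For $v=V^{k+1}$, the convolutions of these two factors with $Q_k$ equal $\eta_k$ and $\eta_k+2|V^k|$ at the point $x$. By \eqref{perp} and the Cauchy--Schwarz inequality, $|\chi_k*D^\mu g|^2\leq C\eta_k(\eta_k+2|V^k|)$ everywhere. Thus
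\[
\sum_k|\chi_k*D^\mu g|^2\leq C\eta\,\big(\eta+2\sup\nolimits_k|V^k|\big).
\]
Take square roots, integrate, and apply the Cauchy--Schwarz inequality and \eqref{hardy}.
\end{proof}

We apply the lemma twice. Put
\[
X=\sum_{\alpha\in\cA_{72}}\|D^\alpha F\|_1,\qquad Y=\sum_{\alpha\in\cA_{72}}\|D^\alpha F\|_H .
\]
Write $\beta=\tau+\mu$ with $\tau=(10,10,8)$ and $\mu=(9,11,8)$. For $\alpha\in\cA_{36}$ the multi-index $\tau+\alpha$ lies in $\cA_{72}$ and has all coordinates at least $8$. So the lemma with $L=72$ gives $\|D^{\tau+\alpha}F\|_H\leq C\sqrt{XY}$. The lemma with $L=36$ and $g=D^\tau F$, together with \eqref{hardy}, then gives $\|D^\beta F\|_1^2\leq CX\sqrt{XY}$.

If $\widehat F$ is supported in $\{\frac12\leq\max_s|\xi_s|\leq2N\}$, then at most $C\ln N$ of the functions $\chi_k*F$ are nonzero. Hence $Y\leq CX\ln N$, and
\begin{equation}\label{quarter}
\|D^\beta F\|_1\leq C(\ln N)^{1/4}X .
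\end{equation}

It remains to pass to the torus. Let $f$ be a real trigonometric polynomial of degree at most $N$. Subtracting a constant, we may assume that it has mean zero. Take a Schwartz function $\zeta\geq0$ with $\int\zeta=1$ and $\widehat\zeta$ supported in $[-\frac12,\frac12]^3$. For $0<\delta<1$ the bound \eqref{quarter} applies to $F(x)=\delta^3f(x)\zeta(\delta x)$. By the Leibniz rule and periodicity, $\|D^\alpha F\|_{L_1(\RR^3)}\to\|D^\alpha f\|_{L_1(\TT^3)}$ as $\delta\to0$, for every $\alpha$. So $f$ satisfies \eqref{ineq} with $K=C(\ln N)^{1/4}$. For complex $f$, treat the real and imaginary parts separately.\qed

\end{document}
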